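# Canonical multisymplectic phase spaces and Cartan forms for field theories of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prieto-Martínez constructed an unambiguous Lagrangian–Hamiltonian formalism for second-order field theories and asked for an extension to order three and higher. We give one, in every order, for all Lagrangians with nondegenerate Hessian. It uses no auxiliary connection, its phase space has the dimension he proposed, and its solutions correspond bijectively to those of the Euler–Lagrange equations. We also show that such a Lagrangian determines by itself a Poincaré–Cartan form and, where it is nonzero, a Carathéodory form invariant under all point transformations. An example shows that nondegeneracy cannot be dropped.

## 1. Introduction

Let $\pi:E\to M$ be a fibred manifold with $\dim M=m\ge2$ and fibre dimension $n$. Write $J^r=J^r\pi$, with coordinates $(x^i,u^\alpha_I)$. The fibre index $\alpha$ will usually be suppressed and summed over.

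Let $\mathcal L=L\,d^mx$ be a Lagrangian of order $k\ge 2$, and put $L_I=\partial L/\partial u_I$. We call $\mathcal L$ **nondegenerate** if the matrix
$$\operatorname{Hess}=\big(\partial^2L/\partial u^\alpha_I\,\partial u^\beta_J\big)_{|I|=|J|=k}$$
is invertible. Everything below also applies over an open subset of $J^k$.

Let $\Pi\to J^{k-1}$ be the reduced multimomentum bundle, with fibre coordinates $p^{I,i}$, $|I|\le k-1$. The space $W=J^k\times_{J^{k-1}}\Pi$ carries the canonical form
$$\Theta=L\,d^mx+\sum p^{I,i}\,\theta_I\wedge d^{m-1}x_i,\qquad \theta_I=du_I-\sum_ju_{I+1_j}dx^j .$$
A local section $\psi$ of a fibred submanifold $\mathcal N\subset W$ is a **solution on $\mathcal N$** if $\psi^*i_Yd\Theta=0$ for all vector fields $Y$ on $\mathcal N$. An **extremal** is a local solution of the Euler–Lagrange equations.

For a vertical field $v$ along a section $s$, let $\operatorname{Var}(v)=\sum L_J\,\partial^Jv\,d^mx$, and let $\mathcal E(v)$ be the Euler–Lagrange form evaluated on $v$. An $m$-form $\vartheta$ on some $J^\ell$ is a **Lepage equivalent** of $\mathcal L$ if, for all $s$ and $v$, we have $(j^\ell s)^*\vartheta=(j^ks)^*\mathcal L$ and
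$$\operatorname{Var}(v)=\mathcal E(v)+d\big[(j^\ell s)^*i_{j^\ell v}\vartheta\big].\tag{1}$$
A construction is **canonical** if it commutes with all local isomorphisms of fibred manifolds that preserve the stated data.

### Known results

In Chapter 6 of his thesis [1] (see also [2]), Prieto-Martínez fixes a volume form $\eta$ on $M$ and treats $k=2$. He imposes the symmetry $p^{j,i}=p^{i,j}$ and obtains a unique Legendre map, a unique Poincaré–Cartan form and a multisymplectic Hamiltonian formalism. Holonomy of solutions is assumed in the unified formalism.

For $k\ge3$ the analogous relation
$$I!\,p^{I,i}=I'!\,p^{I',i'}\qquad\text{whenever } I+1_i=I'+1_{i'}\tag{2}$$
is coordinate independent at the top level, but not at the intermediate levels. In §6.6 and in his conclusions he asks for the obstruction, and for an unambiguous formalism whose phase space has dimension $\dim J^k+\dim J^{k-1}-\dim E$.

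The best results I know in arbitrary order are of three kinds.

* The intrinsic formalisms of [3–6] need no connection, but they do not single out one Legendre map. An extremal has many lifts to momenta; see the discussion of this ambiguity in [3, §3].
* Cartan forms, Legendre maps and Hamilton equations can be defined after choosing coordinates, a connection or similar data [7–11]. The usual regularity condition is a maximal rank condition on the Legendre map, which implies nondegeneracy.
* For $k\ge3$ there is no natural rule assigning a Poincaré–Cartan form to *every* Lagrangian [12, 13]; see also [11, §3].

An invariant Carathéodory form is known for $k\le2$ [14, 15]. For $k=3$ it was obtained in [16] under a condition on the transition functions of the atlas.

### New results

**Theorem A.** Let $k\ge2$, let $\mathcal L$ be nondegenerate, and let $\eta$ be a volume form on $M$. The pair $(\mathcal L,\eta)$ canonically determines a vector subbundle $W_K$ of $W\to J^k$, an affine subbundle $\mathcal P\subset W_K$, and a Legendre map $\mathcal{FL}:J^{2k-1}\to\mathcal P$, with the following properties.

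1. $\dim\mathcal P=\dim J^k+\dim J^{k-1}-\dim E$, the projection $\mathcal P\to\Pi$ is an immersion, and $-d\Theta|_{\mathcal P}$ is multisymplectic.
2. The map $s\mapsto\mathcal{FL}\circ j^{2k-1}s$ is a bijection from the extremals onto the solutions on $W_K$ (unified formalism). It is also a bijection onto the solutions on $\mathcal P$ (Hamiltonian formalism). Holonomy is not assumed.
3. $\mathcal{FL}^*\Theta$ is a Lepage equivalent of $\mathcal L$.

For $k\le3$ none of these objects depends on $\eta$. For $k=2$, $W_K$ is given by $p^{j,i}=p^{i,j}$.

**Theorem B.** A nondegenerate Lagrangian of any order $k\ge2$ canonically determines, with no further data, a Lepage equivalent
$$\Theta_{\mathcal L}=L\,d^mx+\sum_{|I|\le k-1}p^{I,i}\,\theta_I\wedge d^{m-1}x_i$$
on $J^{2k-1}$. Where $L\neq0$, the Carathéodory form
$$\Lambda_{\mathcal L}=L^{1-m}\bigwedge_{i=1}^m\Big(L\,dx^i+\sum_Ip^{I,i}\theta_I\Big)$$
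is a Lepage equivalent whose construction commutes with all point transformations, fibred or not.

**Theorem C.**

1. A projective structure on $M$ canonically determines a subbundle $W_K\subset W$, independent of the Lagrangian. For every $\mathcal L$, degenerate or not, there is a map $\mathcal{FL}:J^{2k-1}\to W_K$ satisfying A3 and the statement about $W_K$ in A2.
2. For all $m\ge2$ and $k\ge3$ there is a degenerate Lagrangian of order $k$ over $(\mathbb R^m,d^mx)$ with no Lepage equivalent invariant under its volume-preserving symmetries.

The main new point is that **the second derivatives of a nondegenerate Lagrangian single out normal coordinates at each point of $J^k$**. We impose (2) in those coordinates. The rule involves $\operatorname{Hess}^{-1}$, so it is nonlinear in $\mathcal L$ and does not conflict with [12, 13]. Theorem C1 is a variant of the classical constructions with a connection, and C2 is a single-Lagrangian version of the known nonexistence result.

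I do not claim that these are the only canonical rules. For $k\ge4$, Theorem A uses the volume form, which is part of the data in [1]. I do not know whether it can be removed there as it is in Theorem B.

The space $W$ and the form $\Theta$ are those of [3]. The study of Cartan forms and nondegeneracy through the equivalence problem is due to Olver [14]. The degree-by-degree normalization in §4 is the standard normal form method, as in [17].

## 2. Symmetry relations

Fix $z\in J^k$ over $x\in M$. Write $T^*=T_x^*M$, and let $V$ be the vertical space of $E$ at the point under $z$. Let $\mathcal O$ be the algebra of $k$-jets of functions at $x$, with maximal ideal $\mathfrak m$.

Let $F$ be the vertical tangent space of $J^k\to M$ at $z$. It is the space of $k$-jets of vertical fields along a section representing $z$. In base coordinates $y$ centred at $x$,
$$v=\sum_{|I|\le k}v_I\,y^I/I!\,.$$
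Thus $F$ is a free $\mathcal O$-module of rank $n$. This structure depends only on $z$, because a change of fibre coordinates multiplies $v$ by the $k$-jet of a Jacobian matrix along the section.

The vertical tangent space of $J^{k-1}$ is $\bar F=F/\mathfrak m^kF$. We write $\bar v$ for the class of $v$, and put $S_r=\mathfrak m^rF/\mathfrak m^{r+1}F=S^rT^*\otimes V$.

A multimomentum is a linear map $p:\bar F\to\Lambda^{m-1}T^*$, given by $p(\bar v)=\sum p^{I,i}v_I\,d^{m-1}x_i$. The wedge product pairs it with $T^*\otimes\bar F$. In a chart,
$$\langle p,dx^i\otimes\bar v\rangle=\sum_Ip^{I,i}v_I .$$

Define
$$\mu:T^*\otimes S_r\to S_{r+1},\quad \mu(dx^i\otimes f)=y^if,\qquad \delta g=\sum_i dx^i\otimes\partial_ig ,$$
and let $N_r=\ker\mu$. Since $\mu\delta=r+1$ on $S_{r+1}$,
$$T^*\otimes S_r=N_r\oplus\delta S_{r+1},\qquad N_0=0.\tag{3}$$

**Definition.** A subspace $K\subset T^*\otimes\bar F$ is a **symmetry relation** if, for $0\le r\le k-1$, the image of $K\cap(T^*\otimes\mathfrak m^r\bar F)$ in $T^*\otimes S_r$ is $N_r$. A symmetry relation **on $J^k$** is a smooth bundle of such subspaces $K_z$. For such a bundle, put
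$$W_K=\{(z,p):p\in K_z^\perp\}.$$

If $X^1,\dots,X^m\in\mathfrak m$ have independent differentials, let
$$K^X=\operatorname{span}\{dX^i\otimes X^jf-dX^j\otimes X^if:\ f\in\bar F\}.$$

**Lemma 1.** $K^X$ is a symmetry relation, and it is unchanged by linear substitutions of $X$. In base coordinates $X$ and arbitrary fibre coordinates, its annihilator is given by (2) at all levels. If $dX=dX'$ at $x$, the following are equivalent:

* (a) $K^X=K^{X'}$;
* (b) $X^iX'^j=X^jX'^i$ in $\mathcal O$ for all $i,j$;
* (c) $X'\equiv\varphi X \pmod{\mathfrak m^k}$ for some unit $\varphi\in\mathcal O$.

*Proof.* Invariance under linear substitutions is clear. Use $X$ as coordinates. By exactness of the Koszul complex, $K^X=\bigoplus_rN_r$, which is the kernel of
$$\mu_X:T^*\otimes\bar F\to F,\qquad dX^i\otimes f\mapsto X^if .$$
Since $\langle p,dx^i\otimes y^I\rangle=I!\,p^{I,i}$, the annihilator is (2).

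The spaces $K^X$ and $K^{X'}$ have the same dimension. So (a) holds exactly when $\mu_X$ kills the generators of $K^{X'}$, which is (b).

Expand $X'$ into homogeneous polynomials $X'_l(X)$. Then (b) says that $y^iX'^j_l(y)=y^jX'^i_l(y)$ for $l\le k-1$. As $m\ge2$, this means $X'_l(y)=h_l(y)\,y$ with $h_l$ a scalar polynomial, which is (c). ∎

This identifies the obstruction asked for in [1]. A coordinate change preserves (2) at $x$ exactly when, to order $k-1$, it is a linear map times a scalar function. For $k=2$ this is no condition.

### The Legendre map

Work in a chart, and let $p^{(r)}$ be the part of $p$ with $|I|=r$. Put
$$P^J=\sum_{I+1_i=J}p^{I,i}=\langle p,\delta(y^J/J!)\rangle ,$$
with the conventions $P^0=0$ and $p^{J,i}=0$ for $|J|=k$.

Given a symmetry relation $K$, choose linear lifts $N_r\to K$ of the form
$$w\mapsto w+\sum_{d=1}^{k-1-r}\kappa_{r,d}\,w,\qquad \kappa_{r,d}\,w\in T^*\otimes S_{r+d}.$$
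Their images span $K$. Hence $p\in K^\perp$ if and only if
$$\langle p^{(r)},w\rangle=-\sum_{d\ge1}\langle p^{(r+d)},\kappa_{r,d}w\rangle\qquad(w\in N_r,\ 0\le r\le k-1).\tag{4}$$
By (3) and (4), $p^{(r)}$ is determined by the higher levels and by the $P^J$ with $|J|=r+1$, which are arbitrary. So the $P^J$ with $1\le|J|\le k$ are linear coordinates on $K^\perp$.

In §5 the relation $K$ will depend on higher jets. Call it **tame** if, locally, the lifts can be chosen with each $\kappa_{r,d}$ a smooth function on $J^{k+d-1}$. Every symmetry relation on $J^k$ is tame.

**Lemma 2.** Let $K$ be tame and $\mathcal L$ arbitrary. Along each local section $s$ there is exactly one momentum field $p\in K^\perp$ such that
$$\operatorname{Var}(v)=\mathcal E(v)+d\big[p(j^{k-1}v)\big]\quad\text{for all }v.\tag{5}$$
Moreover, $(j^ks,p)=\mathcal{FL}\circ j^{2k-1}s$ for a smooth map $\mathcal{FL}:J^{2k-1}\to W$, and $\mathcal{FL}^*\Theta$ is a Lepage equivalent.

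*Proof.* We have
$$\operatorname{Var}(v)-d[p(j^{k-1}v)]=\sum_{|J|\le k}\Big(L_J-P^J-\sum_i\partial_ip^{J,i}\Big)\partial^Jv\;d^mx .$$
If this has order zero in $v$, it equals $\mathcal E(v)$, as one sees by integrating with $v$ compactly supported. Therefore (5) is equivalent to
$$P^J=L_J-\sum_i\partial_ip^{J,i},\qquad1\le|J|\le k.\tag{6}$$
In that case $L_0-\sum_i\partial_ip^{0,i}$ is the Euler–Lagrange expression.

Equations (4) and (6) determine $p^{(k-1)},\dots,p^{(0)}$ in turn. By descending induction, $p^{(r)}$ is a smooth function of $j^{2k-1-r}s$. Indeed, (6) differentiates $p^{(r+1)}$ once, and $\kappa_{r,d}$ has order at most $2k-2-r$.

The conditions $p\in K^\perp$ and (5) are intrinsic, so the local solutions glue. Finally, (5) is (1) for $\mathcal{FL}^*\Theta$. ∎

## 3. The field equations

Let $K$ be a symmetry relation on $J^k$. Define
$$\mathcal P=\{(z,p)\in W_K:\ P^J=L_J(z)\text{ for }|J|=k\}.$$
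This is an affine bundle over $J^k$, with fibre coordinates $P^J$ for $1\le|J|\le k-1$. It therefore has the dimension stated in A1. It contains the image of $\mathcal{FL}$.

**Proposition 3.**

* (i) For any $\mathcal L$, the solutions on $W_K$ are exactly the sections $\mathcal{FL}\circ j^{2k-1}s$ with $s$ an extremal.
* (ii) If $\mathcal L$ is nondegenerate, the same holds on $\mathcal P$.
* (iii) If $\mathcal L$ is nondegenerate, then $\mathcal P\to\Pi$ is an immersion and $-d\Theta|_{\mathcal P}$ is multisymplectic.

*Proof.* In a chart,
$$d\Theta=d\Big(L-\sum P^Ju_J\Big)\wedge d^mx+\sum dp^{I,i}\wedge du_I\wedge d^{m-1}x_i .$$
Let $\psi=(u_I(x),p(x))$ be a section. Vectors tangent to $\psi$ give no condition, so only vertical vectors matter. Write these as $Y=(v,q)$, where $v_I=du_I(Y)$ and $q^{I,i}=dp^{I,i}(Y)$, and put $Q^J=dP^J(Y)$. Then
$$\psi^*i_Yd\Theta=\Big[\langle q,\sigma\rangle+\sum_{|J|\le k}\Big(L_J-P^J-\sum_i\partial_ip^{J,i}\Big)v_J\Big]d^mx,\tag{7}$$
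where
$$\sigma=\sum_{i,\ |I|\le k-1}(\partial_iu_I-u_{I+1_i})\,dx^i\otimes y^I/I!$$
measures the failure of holonomy.

If $\sigma$ vanishes identically in degrees below $r$, then $u_I=\partial^Iu$ for $|I|\le r$. The part of $\sigma$ of degree $r$ is then
$$\sigma_r=\delta g_{r+1},\qquad g_{r+1}=\sum_{|J|=r+1}(\partial^Ju-u_J)\,y^J/J!\,.\tag{8}$$

(i) Let $\psi$ be a solution on $W_K$. Taking $v=0$ and $q\in K^\perp$ in (7) gives $\sigma\in K$. If $\sigma$ vanishes below degree $r$, then $\sigma_r\in N_r\cap\delta S_{r+1}=0$, by (8) and (3). By induction $\sigma=0$, so $\psi$ lies over $j^ks$ for some section $s$.

Since $W_K\to J^k$ is a submersion, $v$ is arbitrary in (7). So (7) now gives (6) and the Euler–Lagrange equations, and Lemma 2 gives $\psi=\mathcal{FL}\circ j^{2k-1}s$. Conversely, for such a section both terms of (7) vanish for every $Y$.

(ii) The vectors tangent to the fibres of $\mathcal P\to J^k$ are the $(0,q)$ with $q$ annihilating
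$$K'=K+T^*\otimes\mathfrak m^{k-1}\bar F .$$
A solution on $\mathcal P$ therefore has $\sigma\in K'$. Leading terms of elements of $K'$ in degree $r\le k-2$ still lie in $N_r$. The same induction gives $\sigma=\delta g_k$.

Now take $Y$ tangent to $\mathcal P$ with $v\in\mathfrak m^kF$. The sum in (7) vanishes by the definition of $\mathcal P$. Also $(Q^J)_{|J|=k}=\operatorname{Hess}v$, so $\langle q,\sigma\rangle=\operatorname{Hess}(v,g_k)$. Nondegeneracy gives $g_k=0$. Thus $\sigma=0$, and the proof ends as in (i).

(iii) By the inverse function theorem, the functions $x^i$, $u_I$ with $|I|\le k-1$, and $P^J$ with $1\le|J|\le k$ are local coordinates on $\mathcal P$. They factor through $\Pi$, so $\mathcal P\to\Pi$ is an immersion.

For vertical vectors $Y=(v,q)$ and $Y'=(v',q')$,
$$i_{Y'}i_Yd\Theta=\sum_i\omega^i(Y,Y')\,d^{m-1}x_i,\qquad \omega^i(Y,Y')=\langle q,dx^i\otimes\bar v'\rangle-\langle q',dx^i\otimes\bar v\rangle .$$
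Let $Z$ lie in the kernel of $d\Theta|_{\mathcal P}$. The vector $Y=\partial/\partial p_1^{0,i}$ is tangent to $\mathcal P$, because $K'\subset T^*\otimes\mathfrak m\bar F$. Choosing $Y'$ with $du^1(Y')=1$ gives $i_Zd^{m-1}x_i=0$. This holds for all $i$ and $m\ge2$, so $Z$ is vertical.

Write $Z=(v,q)$. Then $\omega^i(Z,Y')=0$ for all vertical $Y'$ tangent to $\mathcal P$. We make three choices of $Y'$.

1. Take $v'=0$. This gives $dx^i\otimes\bar v\in K'$. A leading term $f$ of $\bar v$ of degree at most $k-2$ would satisfy $y^if=0$. Hence $\bar v\in\mathfrak m^{k-1}\bar F$.
2. Take $v'\in\mathfrak m^kF$. By (4), $q'^{(k-1)}$ annihilates $N_{k-1}$. By nondegeneracy it ranges over all such functionals. Hence $dx^i\otimes\bar v\in N_{k-1}$, and so $\bar v=0$.
3. Take $v'$ arbitrary. This now gives $q=0$.

Finally $\operatorname{Hess}v=(Q^J)_{|J|=k}=0$, so $v=0$. ∎

**Remark.** Nondegeneracy is strictly weaker than the maximal rank condition on the Legendre map, even for $k=2$. For $m=2$, the Lagrangian $u_{11}u_{22}-u_{12}^2$ is nondegenerate, but (6) gives $p^{0,i}\equiv0$.

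## 4. Normal frames and the proof of Theorem A

Assume that $\mathcal L$ is nondegenerate. Its derivative along the affine fibres of $J^k\to J^{k-1}$ is an intrinsic map
$$\tau:J^k\to(S^kT^*\otimes V)^*\otimes\Lambda^mT^*,\qquad\tau=(L_J)_{|J|=k}.$$
The target is a vector bundle over $E$. So $\tau$ can be differentiated along the fibres of $J^k\to E$ without a connection.

The tangent space at $z$ to such a fibre is $\mathfrak mF$, and the restriction of $d\tau$ to $\mathfrak m^kF$ is $\operatorname{Hess}$. We obtain a canonical projection
$$\rho=\operatorname{Hess}^{-1}\circ\,d\tau:\ \mathfrak mF\longrightarrow\mathfrak m^kF .$$

A **frame** at $z$ is a pair $(X,e)$, where $X^1,\dots,X^m\in\mathfrak m$ have independent differentials and $e_1,\dots,e_n$ is an $\mathcal O$-basis of $F$. Let $H_r$ be the space of $\mathbb R^n$-valued homogeneous polynomials of degree $r$ on $\mathbb R^m$. A frame gives an isomorphism
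$$\Phi:\bigoplus_{r\le k}H_r\to F,\qquad \Phi f=\sum_\alpha f^\alpha(X)\,e_\alpha .$$
For $1\le d\le k-2$, define linear maps $R_d$ and homogeneous polynomials $w_d$ of degree $d$ by
$$R_d=\Phi^{-1}\rho\,\Phi|_{H_{k-d}}:H_{k-d}\to H_k,$$
$$\eta=c\,\big(1+w_1(X)+w_2(X)+\cdots\big)\,dX^1\wedge\dots\wedge dX^m,$$
where $c$ is a nonzero constant.

### The normalization conditions

Let $\xi$ be a vector field whose coefficients are homogeneous of degree $d+1$. Let $B$ be an $n\times n$ matrix whose entries are homogeneous of degree $d$. Put
$$D_{\xi,B}:H_{k-d}\to H_k,\qquad f\mapsto\sum_i\xi^i\partial_if+Bf,$$
and let $\mathcal D_d$ be the space of these maps.

Let $\mathcal D'_d$ be the span of the maps $H_k\to H_{k-d}$ of the following two types: $y^i\partial^I$ with $|I|=d+1$, and $b\,\partial^I$ with $|I|=d$ and $b$ a constant matrix. Define
$$C_d=\{R\in\operatorname{Hom}(H_{k-d},H_k):\ \operatorname{tr}(RD')=0\text{ for all }D'\in\mathcal D_d'\}.$$

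**Lemma 4.** $C_d$ is invariant under $GL_m\times GL_n$, and
$$\operatorname{Hom}(H_{k-d},H_k)=\mathcal D_d\oplus C_d .$$
Moreover, $D_{\xi,B}=0$ if and only if $\xi^i=hy^i$ and $B=-(k-d)h\,\mathrm{Id}$ for a homogeneous scalar polynomial $h$ of degree $d$. In that case $\operatorname{div}\xi=(m+d)h$.

*Proof.* The space $\mathcal D'_d$ is invariant, and hence so is $C_d$.

Give polynomials the Fischer inner product, in which the monomials $y^I/\sqrt{I!}$ are orthonormal. Then $\partial_i$ is adjoint to multiplication by $y^i$. So $\mathcal D'_d$ consists of the adjoints of the elements of $\mathcal D_d$, and $C_d$ is the Hilbert–Schmidt orthogonal complement of $\mathcal D_d$.

Suppose $D_{\xi,B}=0$. Applying it to $(y^i)^{k-d}$ times an arbitrary constant vector gives
$$(k-d)\,\xi^i\,\mathrm{Id}+y^iB=0\qquad\text{for each } i .$$
So $B$ is scalar and $(\xi,B)$ has the stated form. The converse and the formula for the divergence follow from Euler's identity. ∎

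Call a frame **normal** if
$$R_d\in C_d\quad\text{and}\quad w_d=0\qquad\text{for }1\le d\le k-2 .$$
By Lemma 4, constant linear changes of $X$ and of $e$ preserve normality.

**Proposition 5.** Normal frames exist, and locally they can be chosen smoothly in $z$. The coordinates $X$ of a normal frame are unique modulo $\mathfrak m^k$, up to a linear substitution.

*Proof.* Say that two frames agree to order $d\ge1$ if $X-X'\in\mathfrak m^{d+1}$ and $e-e'\in\mathfrak m^dF$. In that case there is a unique pair $(\xi,B)$ as above with
$$X\equiv X'+\xi(X')\pmod{\mathfrak m^{d+2}},\qquad e_\alpha\equiv e'_\alpha+\sum_\beta B_\alpha^\beta(X')\,e'_\beta\pmod{\mathfrak m^{d+1}F}.$$
Given $(X,e)$, every pair $(\xi,B)$ occurs: take $X'=X-\xi(X)$ and $e'_\alpha=e_\alpha-\sum_\beta B^\beta_\alpha(X)e_\beta$.

By Taylor's formula, $\Phi=\Phi'g$, where
$$g=1+\Big(\sum_i\xi^i\partial_i+B\Big)+(\text{terms raising the degree by more than }d).$$
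The map $g$ is the identity on $H_k$. Hence $\Phi^{-1}\rho\,\Phi=(\Phi'^{-1}\rho\,\Phi')\,g$. We also know that $\Phi'^{-1}\rho\,\Phi'$ is the identity on $H_k$, and that $\det(\partial X/\partial X')=1+\operatorname{div}\xi+\cdots$. It follows that $R'_j=R_j$ and $w'_j=w_j$ for $j<d$, and
$$R'_d=R_d-D_{\xi,B},\qquad w'_d=w_d+\operatorname{div}\xi.\tag{9}$$

By Lemma 4, the condition $R_d'\in C_d$ can be met, and it determines $(\xi,B)$ up to the polynomial $h$. The condition $w_d'=0$ then determines $h$. So exactly one pair $(\xi,B)$ achieves both conditions, and it depends linearly on $(R_d,w_d)$.

Start with the frame of a chart and apply this step for $d=1,\dots,k-2$. The result is a normal frame depending smoothly on $z$.

Two normal frames agree to order $1$ after a constant linear change. If they agree to order $d\le k-2$, the uniqueness of $(\xi,B)$ forces $(\xi,B)=0$, so they agree to order $d+1$. Thus they agree to order $k-1$, and $X\equiv X'\pmod{\mathfrak m^k}$. ∎

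**Proof of Theorem A.** Put $K_z=K^X$, where $(X,e)$ is a normal frame at $z$. By Proposition 5 and Lemma 1, this is a well-defined smooth symmetry relation on $J^k$. An isomorphism preserving $(\mathcal L,\eta)$ preserves $\rho$ and takes normal frames to normal frames. So $K$ is canonical, and hence so are $W_K$, $\mathcal P$ and $\mathcal{FL}$. Lemma 2 and Proposition 3 give A1–A3.

For $k=2$ every frame is normal, and $K^\perp$ is given by (2).

For any $k\ge3$, equation (9) and Lemma 4 show that the single condition $R_1\in C_1$ determines $X$ modulo $\mathfrak m^3$, up to linear substitutions and the changes
$$X\mapsto(1+h(X))\,X,\qquad h\text{ linear}.\tag{10}$$
When $k=3$ these changes do not affect $K^X$, by Lemma 1. So $K$ is then independent of $\eta$. ∎

**Example: order three.** Use symmetric index notation, summing over repeated indices. For quadratic $v$, write $\rho(v)^\alpha_{abc}=\rho^{\alpha\,de}_{\beta\,abc}\,v^\beta_{de}$.

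The traces $\operatorname{tr}(R\,y^i\partial_a\partial_b)$ are twice the contractions $R^{\alpha\,ic}_{\alpha\,abc}$. For $\xi^i=-\frac12\Gamma^i_{ab}y^ay^b$, this contraction of $D_{\xi,B}$ is $-\frac12n(m+3)\Gamma^i_{ab}$, modulo terms $\delta^i_ah_b+\delta^i_bh_a$. Hence the canonical relation says that $p^{ab,i}$ is totally symmetric and
$$p^{j,i}+\Gamma^j_{ab}\,p^{ab,i}=p^{i,j}+\Gamma^i_{ab}\,p^{ab,j},\qquad\Gamma^i_{ab}=-\frac{2}{n(m+3)}\,\rho^{\alpha\,ic}_{\alpha\,abc}.$$
The terms $\delta^i_ah_b+\delta^i_bh_a$ cancel from this equation.

## 5. Projective structures and the proof of Theorem B

A projective structure is a class of torsion-free connections modulo the changes
$$\Gamma^i_{ab}\mapsto\Gamma^i_{ab}+\delta^i_ah_b+\delta^i_bh_a .$$
All connections in a class have the same unparametrized geodesics.

**Lemma 6.** Let $X$ be geodesic normal coordinates at $x$ for a torsion-free connection. Then $K^X$ depends only on the projective class of the connection.

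*Proof.* Let $X'$ be normal coordinates for another connection in the class, with $dX'=dX$ at $x$. At a point near $x$, both $X$ and $X'$ are multiples of the initial direction of the geodesic from $x$ to that point. Hence $X^iX'^j=X^jX'^i$, and Lemma 1 applies. ∎

A projective structure on $M$ therefore defines a symmetry relation on $J^k$. Together with Lemma 2 and Proposition 3(i), this proves **Theorem C1**.

### The Poincaré–Cartan form

For $k=2$ use the relation (2). Let $k\ge3$, and consider the frames at $z$ with $R_1\in C_1$. This condition does not involve a volume form.

Each such frame defines Christoffel symbols at $x$, namely those that vanish in the coordinates $X$. In a chart with $dX^i=dx^i$ they are $\Gamma^i_{ab}=\partial_a\partial_bX^i(x)$. The ambiguity (10) is exactly a projective change.

So $\mathcal L$ canonically assigns to each local section $s$ a projective structure on its domain. In a chart, this structure is represented by $\Gamma^i_{ab}\circ j^ks$, where the $\Gamma^i_{ab}$ are smooth functions on $J^k$. Let $K$ be the symmetry relation along $s$ given by Lemma 6.

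This relation is tame. To see this, write the geodesic normal coordinates as $X=y+X_2(y)+X_3(y)+\cdots$. Differentiating the geodesic equation and inverting the resulting series shows that $X_{d+1}$ is polynomial in the derivatives of the Christoffel symbols of order at most $d-1$. It is therefore a smooth function of $j^{k+d-1}s$.

Choose a basis of $N_r$ among the elements $dx^i\otimes y^jf-dx^j\otimes y^if$, and lift it by replacing $y^i,y^j$ with $X^i,X^j$. Then $\kappa_{r,d}$ involves only $X_{d+1}$, as required.

Lemma 2 now gives a Lepage equivalent $\Theta_{\mathcal L}=\mathcal{FL}^*\Theta$ on $J^{2k-1}$, canonically determined by $\mathcal L$. The form $\Lambda_{\mathcal L}$ differs from $\Theta_{\mathcal L}$ by terms with at least two contact factors. It is therefore also a Lepage equivalent.

### Point transformations

A point transformation acts on Lagrangians modulo contact forms. Equivalently, we regard $\mathcal L$ as a rule assigning an $m$-form $\mathcal L_\Sigma$ to each $m$-dimensional submanifold $\Sigma\subset E$ whose $k$-jets lie in its domain. We must show that $\Lambda_{\mathcal L}$ is the same for two local fibrations $\pi,\pi'$ transverse to $\Sigma$.

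Identify both bases with $\Sigma$, and both vertical bundles along $\Sigma$ with the normal bundle $\nu$. A deformation $\Sigma_t$ has a normal velocity $v\in\Gamma(\nu)$, which does not depend on the fibration. Its $\pi'$-vertical lift is its $\pi$-vertical lift plus $U(v)$, for a fixed bundle map $U:\nu\to T\Sigma$.

*The two relations $K$ coincide.* For $k=2$ this follows from Lemma 1. Let $k\ge3$, fix $o\in\Sigma$, and consider deformations with constant $(k-2)$-jet at $o$. Since $k-2\ge1$, the spaces $T_o\Sigma_t$ and $\nu_o$ are constant.

For either fibration, the velocity of $j^k_o\Sigma_t$ is identified with $j^k_ov\in\mathfrak m^{k-1}F$. Apply this to deformations of each $\Sigma_t$ that fix its $(k-1)$-jet. It shows that
$$\tau(j_o^k\Sigma_t)\in(S^kT_o^*\Sigma\otimes\nu_o)^*\otimes\Lambda^mT_o^*\Sigma$$
is the same for both fibrations. Differentiating in $t$, we see that $\operatorname{Hess}$ and $\rho|_{\mathfrak m^{k-1}F}$ are the same. Only this restriction of $\rho$ enters $R_1$. So the projective structures on $\Sigma$ agree, and hence so do the relations $K$.

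*The momenta differ by a term of order zero.* The two fibrations give parametrizations $\Sigma\to\Sigma_t$. They differ by a family of local diffeomorphisms of $\Sigma$ with initial velocity $U(v)$. Cartan's formula gives
$$\operatorname{Var}'(v)=\operatorname{Var}(v)+d\,i_{U(v)}\mathcal L_\Sigma .$$
The momentum $v\mapsto i_{U(v)}\mathcal L_\Sigma$ has order zero. It therefore annihilates $K\subset T^*\otimes\mathfrak m\bar F$. By the uniqueness in Lemma 2,
$$p'(j^{k-1}v)=p(j^{k-1}v)+i_{U(v)}\mathcal L_\Sigma.\tag{11}$$

*The two forms coincide.* A tangent vector $Z$ to $J^{2k-1}$ at $j_o^{2k-1}\Sigma$ is the velocity of a curve $j^{2k-1}_{o_t}\Sigma_t$. For either fibration, its contact part $(\theta_I(Z))_{|I|\le k-1}$ is $j^{k-1}_ov$.

Let $a(Z)\in T_o\Sigma$ be the projection of $\dot o_0$ along the fibre of $\pi$. Define $b(Z)\in T_o\Sigma$ by $i_{b(Z)}\mathcal L_\Sigma=p(j^{k-1}_ov)$. The definition of $\Lambda_{\mathcal L}$ reads
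$$\Lambda_{\mathcal L}(Z_1,\dots,Z_m)=\mathcal L_\Sigma\big((a+b)(Z_1),\dots,(a+b)(Z_m)\big).$$
For $\pi'$ we have $a'=a-U(v)$, and $b'=b+U(v)$ by (11). Thus $a'+b'=a+b$. This proves Theorem B. ∎

## 6. Proof of Theorem C2

Let $M=\mathbb R^m$ and $\eta=d^mx$. Take as fields a function $u$ and a scalar differential operator $A=\sum_{|I|\le k}a^I\partial^I$, and put
$$\mathcal L=(Au)\,\eta=\sum_{|I|\le k}a^Iu_I\;\eta .$$
Every volume-preserving diffeomorphism acts naturally on these fields and preserves $\mathcal L$.

In this section write $x=x^1$ and $y=x^2$. Let $G$ be the group generated by the translations and the flows of $y\partial_x$ and $y^2\partial_x$. Suppose that $\mathcal L$ has a $G$-invariant Lepage equivalent $\vartheta$.

Apply (1) to the section $(u,A)=(0,A)$ and the variation $v=(1,0)$. Write the $(m-1)$-form in (1) as $i_{\alpha(A)}\eta$. Then $\alpha$ is a smooth finite-order operator from differential operators to vector fields. It commutes with $G$ and satisfies
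$$\operatorname{div}\alpha(A)=A1-A^*1,$$
where $A^*$ is the formal adjoint.

Replacing $\alpha(A)$ by $\frac{d}{dt}\big|_{t=0}\alpha(tA)$ preserves these properties, so we may assume that $\alpha$ is linear. By translation invariance it has constant coefficients.

Let $\beta(A)=dy(\alpha(A))$. For $A=g(y)\partial_y^j$ with $1\le j\le k$, the field $\alpha(A)$ depends only on $y$. The divergence identity gives $\partial_y\beta(A)=(-1)^{j-1}g^{(j)}$. Since $\beta(A)$ is a constant-coefficient differential operator applied to $g$, it follows that $\beta(A)=(-1)^{j-1}g^{(j-1)}$. In particular,
$$\beta(y^2\partial_y^3+3y\partial_y^2)=2-3=-1.\tag{12}$$

The fields $\zeta=y\partial_x$ and $\zeta=y^2\partial_x$ preserve $dy$. So $\beta([\zeta,A])=\zeta\beta(A)$, which vanishes on $y=0$. Direct computation gives
$$\begin{aligned}
[y\partial_x,\;xy\partial_y^3]&=y^2\partial_y^3-3xy\,\partial_x\partial_y^2,\\
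[y\partial_x,\;x\partial_y^2]&=y\partial_y^2-2x\,\partial_x\partial_y,\\
[y^2\partial_x,\;x\partial_y^3]&=y^2\partial_y^3-6xy\,\partial_x\partial_y^2-6x\,\partial_x\partial_y .
\end{aligned}$$
Twice the first line, plus three times the second, minus the third, equals $y^2\partial_y^3+3y\partial_y^2$. Hence $\beta$ of this operator vanishes on $y=0$, contradicting (12). ∎

A canonical construction is invariant under the symmetries of its data. So neither Theorem A nor Theorem B extends to all Lagrangians when $k\ge3$.
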